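\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathsf E}
\newcommand{\CC}{\mathbf C}
\newcommand{\DD}{\mathsf D}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pf}{\noindent{\it Proof}. }
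\newcommand{\eop}{\quad$\blacksquare$\medskip}

\begin{document}

\begin{center}\LARGE\bf
A HODGE THEOREM\\[2mm] FOR GIBBS MEASURES\\[2mm] ON CONFIGURATION SPACES
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $L^2$-cohomology of the configuration space over a manifold $X$ is computed in all degrees for Gibbs measures in the gas phase. The interaction has finite range and bounded local energy, and the compressibility is assumed to be uniformly bounded. No sign, convexity or smallness condition is imposed. The manifold may be any regular covering of a closed manifold whose deck group is not virtually cyclic. For a pure phase, the harmonic forms make up the supersymmetric Fock space over the $L^2$-harmonic forms of $X$. In particular, there are none of positive degree over $\R^m$, $m\ge2$.
\end{abstract}

\noindent 2020 {\it Mathematics Subject Classification}. 58A14, 60G55, 82B21

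\tableofcontents

\section{Introduction}

An infinite-dimensional manifold has no volume, so its Hodge theory has to be built on a chosen measure; see \cite{Sh} for the Wiener space and \cite{EL} for path spaces. One then wants to know whether the resulting $L^2$-cohomology reflects only the geometry of the space, or also the measure.

For the space $\Gamma_X$ of locally finite configurations in a Riemannian manifold $X$, with the geometry of \cite{AKR1,AKR2}, the natural measures are the equilibrium states of classical gases. Albeverio, Daletskii and Lytvynov \cite{ADL1} constructed differential forms and Laplacians over $\Gamma_X$ for the ideal gas, that is, for Poisson measures. In \cite{ADL2} they proved that the $L^2$-cohomology of the Poisson space is the supercommutative Hilbert algebra generated by the $L^2$-cohomology of $X$. They also posed the problem of treating Gibbs measures, and suggested that the cohomology might then give invariants of the interacting system \cite[Introduction, Problem~3]{ADL2}. The de Rham complex of a Gibbs measure, its Laplacian and a Weitzenb\"ock formula were obtained in \cite{ADKL}. We know of no published computation of its cohomology in positive degrees.

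In this paper we compute it in the gas phase. By this we mean that the fluctuations of the density are at most a constant multiple of those of the ideal gas, uniformly in the volume, the boundary condition and all lower activities. For a pure phase $\mu$ we prove that
\[
\bigoplus_{n\ge0}{\cal H}^n_\mu(\Gamma_X)\simeq\Sym\Big(\bigoplus_{k\ge1}{\cal H}^k_{(2)}(X)\Big),
\]
where $\Sym$ is the graded symmetric algebra (Theorem~\ref{main}). Thus the interaction neither creates nor destroys cohomology in the gas phase. The manifold $X$ is a covering of a closed manifold, as in \cite{AD}. Euclidean and hyperbolic spaces of dimension at least two are included.

We require finite range and bounded local energy. This covers the Widom--Rowlinson model with smooth repulsion, and every smooth finite-range pair potential that is switched off above an arbitrary local density. It does not cover hard cores or pair potentials without such a cutoff. We make no claim about those, about condensed phases, or about $X=\R$.

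The difficulty is the following. The Weitzenb\"ock term contains the Hessian of the Hamiltonian, which has no sign. Over $\R^m$ the Laplacian has no spectral gap even for the Poisson measure, since the number of particles is conserved. So the Hessian cannot be treated as a small perturbation, however low the activity.

We compare the de Rham complex with a complex in which particles may be born and die. In Section~2 the problem is reduced to a vanishing theorem for a Koszul complex. In Section~3 we show that bounded compressibility gives the birth-and-death complex a volume-independent gap in every positive degree. In Section~4 we replace $X$ by a graph of spheres and turn this gap into a local inequality. In Section~5 we prove an a priori bound on the long-wave part of a harmonic form. It allows us to use the local inequality although the particle number is conserved.

The birth-and-death calculus has been much studied on functions and $1$-forms. In those degrees our Lemma~\ref{weitz} is the coercivity identity of \cite{KL,BCDP,KKO}; see also the recent papers \cite{Go,J}. Our compressibility condition is a form of spectral independence \cite{ALO}. The thinning in subsec.~3.2 adapts an idea by which spectral gaps on functions are derived from spectral independence \cite{CFYZ,CE}; for the continuum see \cite{KVZ}. We combine it with an adiabatic limit in the spirit of \cite{MM}.

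\section{The de Rham complex of a Gibbs measure}

In this section we state the main theorem and reduce it to a vanishing statement. All Hilbert spaces are real.

\subsection{Gibbs measures}

Let $X$ be a connected regular Riemannian covering of a closed manifold, $m=\dim X$. We assume that the deck group $G$ has no cyclic subgroup of finite index. For $\gamma\in\Gamma_X$ we write $\gamma_\Lambda=\gamma\cap\Lambda$ and $\la f,\gamma\ra=\sum_{x\in\gamma}f(x)$, and we omit the braces in $\gamma\cup x$ and $\gamma\sm x$.

A {\it Hamiltonian\/} is a function $H$ of finite configurations which is given on each $X^k$ by a smooth symmetric function. The chemical potential is included in $H$. Put
\[
r(x,\gamma):=e^{H(\gamma)-H(\gamma\cup x)},\qquad
\delta_xF(\gamma):=\big(F(\gamma)-F(\gamma\sm x),\,\nabla_xF(\gamma)\big)\quad(x\in\gamma).
\]
Thus $\delta_x$ records the effect of removing and of displacing a particle. We use two conditions.

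\begin{itemize}
\item[(A)] {\it Finite range and bounded local energy}. There are $R,M<\infty$ such that $r(x,\gamma)$ depends only on $x$ and the points of $\gamma$ within distance $R$ of $x$, $|\delta_xH(\gamma)|\le M$, and the matrix $(|\delta_x\delta_yH(\gamma)|)_{x\ne y}$ has norm at most $M$ in $\ell^2(\gamma)$.

\item[(C)] {\it Bounded compressibility}. For a compactly supported Borel function $\theta\colon X\to[0,1]$ and a finite configuration $\xi$, let $\mu_{\theta,\xi}$ be the probability measure with density proportional to $e^{-H(\gamma\cup\xi)}$ with respect to the Poisson measure of intensity $\theta\,dx$. There is $\chi<\infty$ such that, for all $\theta$, $\xi$ and bounded $f$,
\[
\Var_{\mu_{\theta,\xi}}\la f,\gamma\ra\le\chi\int_Xf^2\theta\,dx.
\]
\end{itemize}

Under (A), $r$ extends to infinite configurations and lies between two positive constants. A probability measure $\mu$ on $\Gamma_X$ is a {\it Gibbs measure\/} if
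\begin{equation}\label{gnz}
\E_\mu\sum_{x\in\gamma}F(x,\gamma\sm x)=\E_\mu\int F(x,\gamma)\,r(x,\gamma)\,dx,\qquad F\ge0.
\end{equation}
This is equivalent to the Dobrushin--Lanford--Ruelle equations \cite{NZ}. Since $r$ is bounded, $|\gamma_\Lambda|$ has all exponential moments for compact $\Lambda$. A {\it pure phase\/} is a tail trivial Gibbs measure.

\begin{remark}\label{remC}{\rm
By the Schur test, (C) holds if the correlation functions of the measures $\mu_{\theta,\xi}$ satisfy $\int|\rho_2(x,y)-\rho_1(x)\rho_1(y)|\,dy\le C\rho_1(x)$. It also follows from a uniform spectral gap for their birth-and-death dynamics. By \eqref{poinc} below, an explicit sufficient condition is
\[
\sup_{x,\xi}\int|r(y,\xi\cup x)-r(y,\xi)|\,dy<1.
\]
Hence, for every $H$ satisfying (A), the Hamiltonian $H-|\gamma|\log z$ satisfies (C) for small $z>0$.}
\end{remark}

\begin{remark}{\rm
Let $\psi\ge0$, $k$ and $\phi$ be smooth $G$-invariant finite-range kernels on $X\times X$. The following Hamiltonians satisfy (A).

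1) $H(\gamma)=\int\Phi(\la\psi(u,\cdot),\gamma\ra)\,du$, where $\Phi$ is smooth, $\Phi(0)=0$, and $\Phi'(t)$ and $(1+t)\Phi''(t)$ are bounded for $t\ge0$. The choice $\Phi(t)=\beta(1-e^{-t})$ gives one species of the Widom--Rowlinson mixture with repulsion $\psi$. This model has a phase transition in $\R^m$, see \cite{GH}.

2) $H(\gamma)=\frac12\int\tau(\la\psi(u,\cdot),\gamma\ra)\sum_{x\ne y}k(u,x)\phi(x,y)\,du$. Here $\int k(u,x)\,du=1$, $\tau\in C_0^\infty(\R)$ equals $1$ on $[0,T]$, and $\psi(u,x),\psi(u,y)\ge1$ whenever $k(u,x)\phi(x,y)\ne0$. This is the energy of the pair potential $\phi$ as long as the local density does not exceed $T$.

In both cases $\delta_xH$ is bounded and
\[
|\delta_x\delta_yH(\gamma)|\le C\int\frac{\sqrt{\psi(u,x)\psi(u,y)}}{1+\la\psi(u,\cdot),\gamma\ra}\,du,
\]
because $\psi+|\nabla\psi|\le C\sqrt\psi$. The matrix bound follows by the Cauchy--Schwarz inequality.}
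\end{remark}

\subsection{Differential forms and the main theorem}

As in \cite{ADL1}, $T_\gamma\Gamma_X=\bigoplus_{x\in\gamma}T_xX$, and $L^2_\mu\Omega^n$ is the space of square-integrable sections of $\wedge^nT\Gamma_X$. We call $W$ a {\it cylinder form\/} if it induces a $C^1$ form on each $X^k$ and, for some compact $\Lambda$ and some $a$,
\[
W(\gamma)=W(\gamma_\Lambda),\qquad|W(\gamma)|+|dW(\gamma)|\le a^{1+|\gamma_\Lambda|}.
\]
The closure of the exterior derivative on cylinder forms is again denoted by $d$. The proof of Lemma~\ref{split} shows that the smooth local forms of \cite{ADL2,ADKL} give the same closure. The reduced cohomology
\[
{\cal H}_\mu^n:=\Ker d_n\big/\,\overline{\Ran d_{n-1}}
\]
is identified with the space of harmonic $n$-forms, that is, with the kernel of the de Rham Laplacian $dd^*+d^*d$ of \cite{ADKL}.

For a graded Hilbert space $E$, let $\Sym E$ be its Fock space, bosonic in the even and fermionic in the odd degrees. Let $(\Sym E)^n$ be the part of total degree $n$. Denote by $\cal K$ the graded space of $L^2$-harmonic forms of positive degree on $X$.

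\begin{theorem}\label{main}
Let $H$ satisfy {\rm(A)} and {\rm(C)}, and let $\mu$ be a Gibbs measure for $H$.

{\rm1)} For every $n\ge0$ there is a topological isomorphism ${\cal H}^n_\mu\simeq{\cal H}^0_\mu\otimes(\Sym{\cal K})^n$.

{\rm2)} If $\mu$ is a pure phase, then ${\cal H}^0_\mu=\R$, and an isomorphism $(\Sym{\cal K})^n\to{\cal H}^n_\mu$ is obtained by sending $\alpha_1\cdots\alpha_k$ to the class of the form
\[
\gamma\mapsto\sum_{x_1,\dots,x_k\in\gamma\ {\rm distinct}}\alpha_1(x_1)\wedge\dots\wedge\alpha_k(x_k).
\]
\end{theorem}

Euclidean space has no $L^2$-harmonic forms. Hyperbolic space has them only in the middle degree, where they form an infinite-dimensional space \cite{Do}. Hence we have

\begin{corollary}
Assume {\rm(A)} and {\rm(C)}, and let $m\ge2$. If $X$ is $\R^m$ or a hyperbolic space of odd dimension, then no Gibbs measure has a nonzero harmonic form of positive degree. If $X$ is the hyperbolic space of dimension $2k$, then for $n\ge1$ the space ${\cal H}^n_\mu$ is infinite-dimensional when $k$ divides $n$, and zero otherwise.
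\end{corollary}

\subsection{Second quantization of Hilbert complexes}

We use the language of Hilbert complexes \cite{BL}. Isomorphisms and retractions are chain maps that are bounded in each degree. A complex is {\it coercive in degree\/} $k$ if, for some $c>0$,
\[
\|du\|^2+\|d^*u\|^2\ge c\|u\|^2,\qquad u\in\Dom d_k\cap\Dom d_{k-1}^*.
\]
Equivalently, $\Ker d_k=\Ran d_{k-1}$, and $d_{k-1}$, $d_k$ have right inverses of norm at most $c^{-1/2}$ on their ranges. So coercivity passes to retracts and to equivalent norms, with controlled constants. The vanishing of reduced cohomology passes to them as well. The Laplacian of a tensor product of complexes is $\Delta\otimes{\bf1}+{\bf1}\otimes\Delta$ \cite[Section~2]{BL}; we call this the K\"unneth formula.

Let $Z$ be a Riemannian manifold. Let $\nu$ be a probability measure on $\Gamma_Z$ satisfying \eqref{gnz} with an intensity between two positive constants. Put
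\[
D_xF(\gamma):=F(\gamma\cup x)-F(\gamma),\qquad e_f(\gamma):=\prod_{x\in\gamma}(1+f(x)),\quad f\in C_0^\infty(Z),
\]
so that $D_xe_f=f(x)e_f$. Let $(E,\partial)$ be a Hilbert complex with $E^0=L^2(Z)$ and with core $C_0^\infty(Z)$ in degree $0$. Suppose that those $g$ for which $\partial^*g$ is bounded and compactly supported are dense in $E^1$. Write $E^+=\bigoplus_{k\ge1}E^k$, and extend $\partial$ to $\Sym E^+$ as a derivation. We define
\begin{equation}\label{sq}
\CC(\nu,E):=L^2(\nu)\otimes\Sym E^+,\qquad d(e_f\otimes\omega):=e_f\otimes(\partial f\cdot\omega+\partial\omega).
\end{equation}
For $g$ as above and bounded $F'$, the functional $F\mapsto\E_\nu\big[F'\int\partial^*g(x)D_xF\,dx\big]$ is $L^2$-continuous by \eqref{gnz}. So $d$ has a densely defined adjoint, and we pass to its closure.

Let $E_0\subset E^1$ be the closure of $\partial C_0^\infty(Z)$, and let $E':=E^+\ominus E_0$, which is a subcomplex. The {\it Koszul complex\/} is the subcomplex
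\[
\Kos(\nu,\partial):=L^2(\nu)\otimes\wedge E_0.
\]

\begin{lemma}\label{split}
{\rm1)} $\CC(\nu,E)=\Kos(\nu,\partial)\otimes\Sym E'$. In particular, $\Kos(\nu,\partial)$ is a retract of $\CC(\nu,E)$.

{\rm2)} Equivalent seminorms $\|\partial f\|$ on $C_0^\infty(Z)$ give isomorphic Koszul complexes.

{\rm3)} If $E$ is the $L^2$ de Rham complex of $Z$, then $\CC(\nu,E)$ is isomorphic to $(L^2_\nu\Omega,d)$.

The norms of the isomorphisms depend only on the degree, the constants of equivalence, and the bounds on the intensity.
\end{lemma}

\pf For 1), write $\Sym E^+=\wedge E_0\otimes\Sym E'$ in \eqref{sq}. For 2), apply exterior powers of the isomorphism between the two spaces $E_0$.

For 3), send $F\otimes\alpha_1\cdots\alpha_k$ to
\[
\sum_{x_1,\dots,x_k\in\gamma\ {\rm distinct}}F(\gamma\sm\{x_1,\dots,x_k\})\,\alpha_1(x_1)\wedge\dots\wedge\alpha_k(x_k).
\]
By iteration of \eqref{gnz}, this is a bounded isomorphism in each degree (cf.\ \cite[Proposition~2.3]{ADKL}). It intertwines the differentials on the forms $e_f\otimes\alpha_1\cdots\alpha_k$ with smooth compactly supported $\alpha_i$. It remains to approximate a cylinder form $W$ by their linear combinations.

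Write $W(\gamma)=\sum_{\eta\subset\gamma}W^\flat(\eta)$, where $W^\flat(\eta)=\sum_{\xi\subset\eta}(-1)^{|\eta\sm\xi|}W(\xi)$. This transform commutes with $d$. It vanishes unless $\eta\subset\Lambda$, and $|W^\flat|+|dW^\flat|\le a(1+a)^{|\eta|}$. Let $\Lambda'$ be a compact neighborhood of $\Lambda$ and let $b>2+a$. Then the sums over $|\eta|\le k$ converge to $W$ in the norm $\sup_\gamma b^{-|\gamma_{\Lambda'}|}(|W|+|dW|)$, which dominates the graph norm. On each $Z^k$, $W^\flat$ is a $C^1$ limit of sums of symmetrized products of smooth forms supported in $\Lambda'$. The corresponding cylinder forms are Taylor coefficients in $f$ of the forms $e_f\otimes\alpha_1\cdots\alpha_k$.\eop

The same approximation shows that cylinder forms may be used in place of exponentials in all the complexes below. Sections 3--5 are devoted to the proof of

\begin{theorem}\label{van}
Under the assumptions of Theorem~{\rm\ref{main}}, the reduced cohomology of $\Kos(\mu,\nabla)$ vanishes in every degree $n\ge1$.
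\end{theorem}

\noindent{\it Proof of Theorem\/} \ref{main}, {\it given Theorem\/} \ref{van}. Let $E$ be the de Rham complex of $X$. The harmonic space of $E'$ is $\cal K$. Hence 1) follows from Lemma~\ref{split} and the K\"unneth formula. The same argument gives the formula in 2), once we know that ${\cal H}^0_\mu=\R$.

Let $dF=0$. By \eqref{gnz}, $\E_\mu\int_U|F'(\gamma\cup x)|\,dx\le C\|F'\|_{L^2(\mu)}$ for all $F'$ and all unit balls $U$. Approximating $F$ in the graph norm, we see that $x\mapsto F(\gamma\cup x)$ has zero distributional gradient for a.e.\ $\gamma$. So it equals a constant $F^+(\gamma)$ a.e. Take a cylinder function $F'$ and a ball $U$ away from the set on which it depends. The above bound gives $\|F^+-F\|_{L^1}\le C\|F-F'\|_{L^2}$, whence $F^+=F$. By iteration of \eqref{gnz}, $F(\gamma)=F(\gamma\sm\Lambda)$ a.s.\ for every compact $\Lambda$. So $F$ is constant in a pure phase.\eop

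\section{The birth-and-death complex in finite volume}

The aim of this section is to derive coercivity in all positive degrees from a bound on the variance of linear statistics.

\subsection{Weitzenb\"ock formula}

Let $\lambda$ be a finite nonatomic measure on $Z$, and let $d\gamma=\sum_k\lambda^{\otimes k}/k!$ be the associated measure on finite configurations. Let $p$ be a positive weight on configurations whose intensity $r(x,\gamma)=p(\gamma\cup x)/p(\gamma)$ satisfies $c_0\le r\le C_0$, with $c_0>0$. A $k$-{\it cochain\/} is a function $u(\gamma;\bar x)$, antisymmetric in $\bar x=(x_1,\dots,x_k)$. We put
\begin{align*}
\|u\|^2&=\frac1{k!}\int u(\gamma;\bar x)^2\,p(\gamma\cup\bar x)\,\lambda^{\otimes k}(d\bar x)\,d\gamma,\\
du(\gamma;\bar x)&=\sum_i(-1)^{i-1}D_{x_i}u(\gamma;\bar x\sm x_i).
\end{align*}
This is $\Kos(\nu,{\rm id})$ with an equivalent norm, where $\nu$ is proportional to $p\,d\gamma$. The adjoint is
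\begin{equation}\label{adj}
d^*u(\gamma;\bar x)=\sum_{y\in\gamma}u(\gamma\sm y;y,\bar x)-\int r(y,\gamma\cup\bar x)\,u(\gamma;y,\bar x)\,\lambda(dy).
\end{equation}

Fix a smooth $\vartheta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On cochains with at most $2j$ particles, $d$ and $d^*$ have norm $O(j^{1/2})$. Hence their commutators with $\vartheta(|\gamma|/j)$ have norm $O(j^{-1/2})$. It follows that the cochains bounded by $a^{1+|\gamma|}$ for some $a$ are dense in $\Dom d\cap\Dom d^*$. All computations of this section are made in this class, which is preserved by the operators involved.

The operator
\[
K_\xi f(x):=\int\big(r(y,\xi\cup x)-r(y,\xi)\big)f(y)\,\lambda(dy)
\]
is symmetric in $L^2(r(\cdot,\xi)\lambda)$. Let $K_i$ denote $K_{\gamma\cup\bar x\sm x_i}$ acting in the variable $x_i$.

\begin{lemma}\label{weitz}
On $k$-cochains, $dd^*+d^*d=L+k-\sum_{i=1}^kK_i$, where $L\ge0$.
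\end{lemma}

\pf Write \eqref{adj} as $d^*=d'-d''$. In $dd'u$, the terms in which $y$ is the newly added point $x_i$ give $ku$. The remaining terms cancel against the terms of $d'du$ which contain some $D_{x_i}$. Therefore
\[
(dd'+d'd)u=ku+\sum_{y\in\gamma}D_yu(\gamma\sm y;\bar x).
\]
In $(dd''+d''d)u$, the terms containing $u(\gamma\cup x_i;y,\bar x\sm x_i)$ cancel, and we get
\[
(dd''+d''d)u=\int r(y,\gamma\cup\bar x)D_yu(\gamma;\bar x)\,\lambda(dy)+\sum_iK_iu.
\]
For fixed $\bar x$, the two terms with $D_y$ combine into the operator $d^*d$ on functions for the weight $p(\cdot\cup\bar x)$. This operator is $L$.\eop

Suppose that $\|K_\xi\|\le\kappa<1$ for all $\xi$. Then the complex is coercive in each degree $k\ge1$, with constant $k(1-\kappa)$. For $k=1$ this implies
\begin{equation}\label{poinc}
(1-\kappa)\Var_\nu F\le\E_\nu\int r(x,\gamma)(D_xF)^2\,\lambda(dx).
\end{equation}
By the Schur test, $\|K_\xi\|\le\kappa_0:=\sup_{x,\xi}\int|r(y,\xi\cup x)-r(y,\xi)|\,\lambda(dy)$. This proves the criterion in Remark~\ref{remC}.

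\subsection{Thinning}

We now remove the smallness of $\kappa_0$.

\begin{proposition}\label{thin}
Suppose that, for all $\xi$ and $0<s\le1$, the probability measure proportional to $s^{|\gamma|}p(\gamma\cup\xi)\,d\gamma$ satisfies
\begin{equation}\label{var}
\Var\la f,\gamma\ra\le\chi's\int f^2\,d\lambda.
\end{equation}
Then the complex is coercive in degrees $1,\dots,n$, with a constant depending only on $n,c_0,C_0,\kappa_0,\chi'$.
\end{proposition}

\pf Put $p_s(\xi)=\int s^{|\gamma|}p(\gamma\cup\xi)\,d\gamma$, so that $p_0=p$. Let $\CC_s$ be the complex with weight $p_s$ and base measure $(1-s)\lambda$. The intensity $r_s$ of $p_s$ lies in $[c_0,C_0]$. Define $K^s_\xi$ from $r_s$ and $\lambda$. The variance in \eqref{var} equals
\[
s\int f^2\,r_s(\cdot,\xi)\,d\lambda+s^2\int f\,K_\xi^sf\;r_s(\cdot,\xi)\,d\lambda.
\]
Hence $\|K^s_\xi\|\le(1+\chi'/c_0)/s$ for $s>0$, while $\|K_\xi^0\|\le\kappa_0$.

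We claim the following. Let $\sup_\xi\|K^s_\xi\|\le\kappa$, $\eps\kappa\le1/2$ and $0<\eps\le1-s$. If $\CC_{s+\eps}$ is coercive in degrees $1,\dots,n$ with constant $c$, then so is $\CC_s$, with a constant depending only on $n,\kappa,c$. This proves the proposition. Indeed, $\CC_1$ is zero in positive degrees, and the above bounds let us go from $0$ to $1$ in a bounded number of steps, with $\kappa$ bounded.

Consider the complex over $Z\times\{1,2\}$ with base measure $\eps\lambda$ on color $1$ and $(1-s-\eps)\lambda$ on color $2$, and with the color-blind weight $p_s$. Forgetting the colors, and averaging over independent colors, are contractive chain maps. They exhibit $\CC_s$ as a retract of this complex.

The differential splits as $d_1+d_2$ according to the color of the new variable. Put $\DD_a=d_a+d_a^*$, and let $k_a$ be the number of variables $x_i$ of color $a$. The computation in Lemma~\ref{weitz} gives
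\[
d_ad_b^*+d_b^*d_a=\delta_{ab}(L_a+k_a)-K^{ab},
\]
where $L_a\ge0$ and $K^{ab}$ is the corresponding color block of $\sum_iK_i$. So $T:=\DD_1\DD_2+\DD_2\DD_1$ has norm at most $\beta=\beta(n,\kappa)$ in degrees $\le n+1$. Moreover $K^{11}\le\eps\kappa k_1$, so that $\DD_1^2\ge k_1/2$.

Let $\Pi$ be the orthogonal projection onto the cochains which have $k_1=0$ and do not depend on the particles of color $1$. Applying \eqref{poinc} with all variables of color $2$ fixed, we obtain
\begin{equation}\label{fast}
\DD_1\Pi=\Pi\DD_1=0,\qquad\|\DD_1u\|^2\ge\tfrac12\|({\bf1}-\Pi)u\|^2.
\end{equation}
Since $\int\eps^{|\gamma|}p_s(\gamma\cup\xi)\,d\gamma=p_{s+\eps}(\xi)$, the subcomplex $(\Ran\Pi,d_2)$ is isometric to $\CC_{s+\eps}$. Its operator $d+d^*$ is $\Pi\DD_2\Pi$. By \eqref{fast},
\[
\|({\bf1}-\Pi)\DD_2\Pi w\|\le\sqrt2\,\|\DD_1\DD_2\Pi w\|=\sqrt2\,\|T\Pi w\|\le\sqrt2\,\beta\|w\|
\]
in degrees $\le n+1$. By duality, $\Pi\DD_2({\bf1}-\Pi)$ obeys the same bound in degrees $\le n$.

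Let $\DD=A\DD_1+\DD_2$ with $A\ge1$. Let $u$ have degree between $1$ and $n$, and put $u'=({\bf1}-\Pi)u$. Expanding $\|\DD u\|^2$, and using $\Pi\DD u=\Pi\DD_2\Pi u+\Pi\DD_2u'$, we get
\[
\tfrac12A^2\|u'\|^2\le\|\DD u\|^2+A\beta\|u\|^2,\qquad
\sqrt c\,\|\Pi u\|\le\|\DD u\|+\sqrt2\,\beta\|u'\|.
\]
For $A$ large in terms of $\beta$ and $c$, these give $\|u\|\le C\|\DD u\|$. Finally, $Ad_1+d_2$ is conjugate to $d_1+d_2$ by the operator $A^{k_1}$.\eop

\section{Passage to a graph of spheres}

In this section we separate the motion of particles on the unit scale from their transport over long distances. The construction is a variant of the discretization of manifolds by nets \cite{Ka}. From now on the degree $n\ge1$ is fixed, and constants may depend on $n$, $X$ and $H$.

\subsection{A retraction}

Fix $\rho$ smaller than the injectivity radius. Choose a $G$-invariant set $V\subset X$ with finitely many orbits, such that the balls of radius $\rho/2$ about its points cover $X$. Join distinct $v,w\in V$, writing $v\sim w$, if their distance is at most $R+2\rho$. This is a connected graph of bounded degree, quasi-isometric to $G$. Let ${\bf1}-P$ be its graph Laplacian divided by twice the maximal degree, so that $0\le P\le{\bf1}$ in $\ell^2(V)$. The standard basis of $\ell^2(V)$ is denoted by $(1_v)$.

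Let $N=n+m+30$ and $Y=V\times S^N$. Each sphere $Y_v$ carries its normalized volume $\sigma$. For $\Lambda\subset V$ we write $Y_\Lambda=\Lambda\times S^N$, and for $\gamma\in\Gamma_Y$ we write $\gamma_v=\gamma\cap Y_v$. Using an orthonormal frame at each $v$, define
\[
\pr\colon Y\to X,\qquad\pr(v,s)=\exp_v(\rho s'),\quad s'=(s_1,\dots,s_m).
\]
The image of $\sigma|_{Y_v}$ has a density $h_v$, equal to $(1-|s'|^2)_+^{(N-m-1)/2}$ times a smooth positive function. So $h=\sum_vh_v$ is $G$-invariant, positive and of class $C^{10}$. Put $q_v=h_v/h$.

We lift a point $x\in X$ at random by choosing $v$ with probability $q_v(x)$, and then a uniform point of the fiber of $\pr$ over $x$ in $Y_v$. Lifting all particles independently turns $\mu$ into a Gibbs measure $\hat\mu$ on $\Gamma_Y$. Its Hamiltonian is
\[
\hat H(\gamma)=H(\pr\gamma)+\la\log h\circ\pr,\gamma\ra,
\]
and its intensity will be denoted by $\hat r$. This Hamiltonian is of class $C^{10}$, satisfies the bounds in (A), and couples only equal or adjacent spheres.

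Let $\hat f_v$ be the mean of $f$ over $Y_v$. Let $B$ be either the identity of $\ell^2(V)$ or one of the operators
\[
B_t=({\bf1}-P^t)^{1/2},\qquad t=1,2,\dots
\]
In each case $0\le B\le{\bf1}$, $B$ is injective, and $B^2$ preserves finitely supported functions. We enlarge the de Rham complex of $Y$ by a summand $\ell^2(V)$ in degree $1$, and set $\partial f=(df,B\hat f)$ in degree $0$. Let $\CC_B$ be the complex \eqref{sq} built from it and from $\hat\mu$.

\begin{lemma}\label{retr}
$\Kos(\mu,\nabla)$ is a retract of $\CC_{B_1}$.
\end{lemma}

\pf The square $\|\partial f\|^2$ is equivalent to $\|df\|^2+\sum_{v\sim w}|\hat f_v-\hat f_w|^2$. For $g\in C_0^\infty(X)$, local Poincar\'e inequalities in $X$ give $\|\partial(g\circ\pr)\|\le C\|\nabla g\|$.

For $f\in C_0^\infty(Y)$, let ${\cal A}f(x)$ be the expectation of $f$ at the lift of $x$. Thus ${\cal A}f=\sum_vq_v\bar f_v\in C_0^1(X)$, where $\bar f_v$ is the average over the fibers in $Y_v$. Write
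\[
{\cal A}f=\sum_vq_v\hat f_v+\sum_vq_v(\bar f_v-\hat f_v).
\]
Since $\sum_v\nabla q_v=0$, the gradient of the first sum is controlled by the differences $\hat f_v-\hat f_w$. For the second sum we have $|\nabla q_v|^2\le Ch_v$ and $q_v^2\le C(1-|s'|^2)h_v$. Averaging over the fibers is an average over rotations, so it does not increase the Dirichlet integral on the sphere. With the Poincar\'e inequality on the sphere this gives
\[
\int\big((1-|s'|^2)|\nabla\bar f_v|^2+|\bar f_v-\hat f_v|^2\big)h_v\,dx\le C\int_{Y_v}|df|^2\,d\sigma.
\]
Hence $\|\nabla{\cal A}f\|\le C\|\partial f\|$. Also ${\cal A}(g\circ\pr)=g$.

Thus pull-back and $\cal A$ act boundedly between the two spaces $E_0$. We tensor their exterior powers with $F\mapsto F\circ\pr$ and $F\mapsto\E_{\hat\mu}[F\,|\pr\gamma]$, respectively. The latter maps send $e_g$ to $e_{g\circ\pr}$ and $e_f$ to $e_{{\cal A}f}$. Formula \eqref{sq} extends by approximation to $f\in C^1_0$, so we obtain chain maps. They exhibit $\Kos(\mu,\nabla)$ as a retract of $\Kos(\hat\mu,\partial)$. Now apply Lemma~\ref{split}, 1).\eop

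By Lemma~\ref{split}, 3), we may realize $\CC_B$ on the graded tensor product $L^2_{\hat\mu}\Omega\otimes\wedge\ell^2(V)$. From now on we use this norm. Let $a(g)$ be the annihilation operators on $\wedge\ell^2(V)$, and put $c_v=a(B1_v)$. Then
\begin{equation}\label{dB}
d=\sum_{v\in V}(d_v+c_v^*D_v),\qquad D_vu(\gamma)=\int_{Y_v}u(\gamma\cup y)\,\sigma(dy)-u(\gamma).
\end{equation}
Here $d_v$ is the exterior derivative in the particles of $Y_v$. In the integral, the components of $u(\gamma\cup y)$ involving $T_yY$ are discarded.

\subsection{Coercivity in finite volume}

Let $\Lambda\subset V$ be finite, and let $\nu$ be the conditional law of $\hat\mu$ in $Y_\Lambda$, given the configuration outside. Let $\CC_\Lambda$ be $L^2_\nu\Omega\otimes\wedge\R^\Lambda$ with the differential $\sum_{v\in\Lambda}(d_v+a(1_v)^*D_v)$.

\begin{proposition}\label{finite}
$\CC_\Lambda$ is coercive in degrees $1,\dots,n$, uniformly in $\Lambda$ and in the outside configuration.
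\end{proposition}

\pf {\it Step\/} 1. We apply Proposition~\ref{thin} with $Z=Y_\Lambda$ and $\lambda=\sigma$. Condition (A) bounds $c_0^{-1}$, $C_0$ and $\kappa_0$. Under $\pr$, a measure occurring in \eqref{var} goes to some $\mu_{\theta,\xi}$ with $\theta=s\sum_{v\in\Lambda}q_v$. Given the projection, the particles are independent. Let $\tilde f(x)$ be the mean of $f$ at the lift of $x$ conditioned to lie in $Y_\Lambda$. By (C) and Jensen's inequality,
\[
\Var\la f,\gamma\ra\le\chi\int\tilde f^2\theta\,dx+\E\la f^2,\gamma\ra\le Cs\int f^2\,d\sigma.
\]
Hence $\Kos(\nu,{\rm id})$ is uniformly coercive in degrees $1,\dots,n$.

{\it Step\/} 2. Consider the spaces $E^k=L^2\Omega^k(Y_\Lambda)\oplus L^2\Omega^{k-1}(Y_\Lambda)$ with the anticommuting differentials
\[
\partial_1(\alpha,\beta)=(0,\alpha),\qquad\partial_2(\alpha,\beta)=(d\alpha,-d\beta).
\]
Let $d_1,d_2$ be the corresponding differentials \eqref{sq}. For $\partial_1$, the complex $E'$ is a sum of identity maps. So $d_1$ is uniformly coercive in degrees $1,\dots,n$, by Step~1, Lemma~\ref{split} and the K\"unneth formula.

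As in Lemma~\ref{split}, 3), an element of $L^2(\nu)\otimes\Sym E^+$ is a family of forms $u(\gamma;\bar x)$ on $\Gamma_{Y_\Lambda}\times Y_\Lambda^j$, $j\ge0$, antisymmetric under permutations of $\bar x$. We give these forms the equivalent norm with weight $p(\gamma\cup\bar x)$, where $p$ is the density of $\nu$. Then $d_2$ is $(-1)^j$ times the exterior derivative. The operators $d_1$ and $d_1^*$ are given by the formulas of subsec.~3.1, with substitutions understood as pull-backs, and with the components along $y$ discarded in the integral in \eqref{adj}.

The first term of \eqref{adj} commutes with the exterior derivative. Therefore
\[
(d_2d_1^*+d_1^*d_2)u=\pm\int d_{\gamma,\bar x}\,\hat r(y,\gamma\cup\bar x)\wedge u(\gamma;y,\bar x)\,\sigma(dy).
\]
By (A), $\sum_x|\nabla_x\hat r(y,\cdot)|^2\le C$, and for each particle $x$ only a set of $y$ of bounded measure contributes. In degrees $\le n$ the squared norm of the integral is thus at most
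\[
C\sum_x\Big(\int|\nabla_x\hat r|\,|u|\,\sigma(dy)\Big)^2\le C\int|u|^2\,\sigma(dy).
\]
So the anticommutator is uniformly bounded. With $\DD_a=d_a+d_a^*$ we get
\[
\|(A\DD_1+\DD_2)u\|^2\ge(cA^2-CA)\|u\|^2
\]
in degrees $1,\dots,n$, for smooth $u$ with a bounded number of particles. Such $u$ are dense in the form domain. Indeed, the cutoff of subsec.~3.1 reduces the question to finitely many closed manifolds, on which $\DD_1$ is bounded and $\DD_2$ is elliptic. Taking $A$ large and conjugating by $A^j$, we see that $d_1+d_2$ is uniformly coercive. So is its retract, the Koszul complex of the norm $(\|df\|^2+\|f\|^2)^{1/2}$.

{\it Step\/} 3. This norm is equivalent to $(\|df\|^2+\sum_{v\in\Lambda}\hat f_v^2)^{1/2}$, which defines the Koszul factor of $\CC_\Lambda$. The other factor, $\Sym E'$, is uniformly coercive in degrees $1,\dots,n$, because $S^N$ has no cohomology in these degrees. The K\"unneth formula finishes the proof.\eop

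\subsection{Weitzenb\"ock formula and a local inequality}

Let $\cal S$ be spanned by the tensors $u\otimes\tau$, where $u$ is a smooth form which depends on the particles in some $Y_\Lambda$, $\Lambda$ finite, and vanishes when their number is large. This is a core for \eqref{dB}. It remains one if $\Lambda$ is required to contain a prescribed finite set. Operator identities are understood on such forms, in degrees $\le n+1$. We write $\{\cdot,\cdot\}$ for the anticommutator.

Let $k_v$ be the degree of a form in the particles of $Y_v$. Let $\Delta_v=\{d_v,d_v^*\}$. This is a self-adjoint direct integral of Witten Laplacians on powers of $S^N$. Put
\[
T^1_{vw}=\{d_v,d_w^*\}\ \ (v\ne w),\quad T^1_{vv}=0,\quad T^2_{vw}=[d_v,D_w^*],\quad T^3_{vw}=[D_v,D_w^*].
\]

\begin{lemma}\label{comm}
These operators vanish unless $v=w$ or $v\sim w$, and
\begin{gather*}
|\la u',T^1_{vw}u\ra|\le C\|k_v^{1/2}u'\|\,\|k_w^{1/2}u\|,\\
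|\la u',T^2_{vw}u\ra|\le C\|k_v^{1/2}u'\|\,\|u\|,\qquad
|\la u',T^3_{vw}u\ra|\le C\|u'\|\,\|u\|.
\end{gather*}
\end{lemma}

\pf The operator $d_w^*$ is the unweighted codifferential plus contraction with the gradient of $\hat H$ in the particles of $Y_w$. By \eqref{gnz},
\[
D_w^*u(\gamma)=\sum_{y\in\gamma_w}b_y(\gamma)\,u(\gamma\sm y)-u(\gamma),\qquad b_y(\gamma):=1/\hat r(y,\gamma\sm y).
\]
Let $\iota_xu$ be the $T_xY$-valued contraction of $u$ at the particle $x$. With sums over $x\in\gamma_v$ and $y\in\gamma_w$, we find
\begin{align*}
\la u',T^1_{vw}u\ra&=\E\sum_{x,y}\la\iota_xu',(\nabla_x\nabla_y\hat H)\iota_yu\ra\qquad(v\ne w),\\
\la u',T^2_{vw}u\ra&=\E\sum_{x,y}\la\iota_xu',\nabla_xb_y\otimes u(\gamma\sm y)\ra,\\
\la u',T^3_{vw}u\ra&=\delta_{vw}\,\E\sum_xb_x^2\,\la u'(\gamma\sm x),u(\gamma\sm x)\ra\\
&\quad+\E\sum_{x\ne y}b_x\big(b_y(\gamma)-b_y(\gamma\sm x)\big)\la u'(\gamma\sm x),u(\gamma\sm y)\ra.
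\end{align*}
The diagonal coefficients are bounded, and the others are at most $C|\delta_x\delta_y\hat H|$. Now use (A), together with
\[
\E\sum_{x\in\gamma_v}|\iota_xu|^2=\|k_v^{1/2}u\|^2,\qquad\E\sum_{y\in\gamma_w}|u(\gamma\sm y)|^2\le C\|u\|^2.\quad\blacksquare
\]

The canonical anticommutation relations give
\begin{gather}
\{d_v+c_v^*D_v,\;d_w^*+D_w^*c_w\}=\delta_{vw}\Delta_v+\la B1_v,B1_w\ra D_w^*D_v+\RR^B_{vw},\label{W}\\
\RR^B_{vw}:=T^1_{vw}+c_v^*(T^2_{wv})^*+T^2_{vw}c_w+c_v^*T^3_{vw}c_w.\notag
\end{gather}
For $B={\bf1}$ we write $\RR_{vw}$. Put $n_v=k_v+a(1_v)^*a(1_v)$. By Lemma~\ref{comm},
\begin{equation}\label{Rb}
|\la u,\RR_{vw}u\ra|\le C\|n_v^{1/2}u\|\,\|n_w^{1/2}u\|.
\end{equation}
Let $\Pi_\Lambda$ be the spectral projection $\{\sum_{v\in\Lambda}n_v\ge1\}$.

\begin{corollary}\label{local}
There is $c>0$ with the following property. Let $u$ be a sum of forms of degrees $\le n$, with values in an auxiliary Hilbert space. Let $\Lambda\subset V$ be finite, and let $\Delta_v^{1/2}u$ and $D_vu$ be square-integrable for $v\in\Lambda$. Then
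\[
c\|\Pi_\Lambda u\|^2\le\sum_{v\in\Lambda}\big(\|\Delta_v^{1/2}u\|^2+\|\Pi_\Lambda D_vu\|^2\big)+\sum_{v,w\in\Lambda}\la u,\RR_{vw}u\ra.
\]
\end{corollary}

\pf For $v,w\in\Lambda$, $\Pi_\Lambda$ commutes with $\Delta_v$ and $D_v$, and $\RR_{vw}=\Pi_\Lambda\RR_{vw}\Pi_\Lambda$. So we may assume $u=\Pi_\Lambda u$. Condition on the outside configuration, and regard all tensor factors outside $\Lambda$ as auxiliary. By \eqref{W}, for smooth forms with a bounded number of particles the right-hand side is $\|du\|^2+\|d^*u\|^2$ in $\CC_\Lambda$. For these the assertion is Proposition~\ref{finite}. In general, first cut off the number of particles in $Y_\Lambda$. On the resulting closed manifolds $u$ is of Sobolev class $H^1$ by G\aa rding's inequality, and smooth forms are dense in $H^1$.\eop

\section{Harmonic forms}

In this section $\eta$ is a harmonic element of $\CC_B$ of degree $n$. All constants are independent of $B$. Put
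\[
\NN:=\sum_v\big(\|k_v^{1/2}\eta\|^2+\|c_v\eta\|^2\big)\le n\|\eta\|^2.
\]

\subsection{A priori identities}

We do not know in advance that \eqref{W} may be summed and applied to $\eta$. Instead we use the following observation. Suppose that a bounded operator $Q$ of degree $-1$ maps a core into $\Dom d$, and that on this core $\{d,Q\}$ agrees with a bounded operator $T$. Then
\begin{equation}\label{vir}
\la\eta,T\eta\ra=0.
\end{equation}
Indeed, if $u_j\to\eta$ and $du_j\to0$, then $T\eta=\lim dQu_j$ is orthogonal to $\eta$.

\begin{lemma}\label{hard}
For each $w$ we have $\|\Delta_w^{1/2}\eta\|^2=-\la\eta,T_w\eta\ra$, where $T_w=\sum_v\big(T^1_{vw}+c_v^*(T^2_{wv})^*\big)$.
\end{lemma}

\pf Let $d'=d-d_w$. Then $\{d',d_w\}=0$ and $\{d',d_w^*\}=T_w$, so that $[d',\Delta_w]=T_wd_w-d_wT_w$. Take $Q=d_w^*J$, where $J=({\bf1}+\eps\Delta_w)^{-1}$. The operator $J$ preserves particle numbers. By elliptic regularity with parameters, it maps $\cal S$ to cylinder forms of class $C^4$. Since $[d',J]=-\eps J[d',\Delta_w]J$, we get on $\cal S$
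\[
\{d,Q\}=\Delta_wJ+T_wJ+\eps\,d_w^*J(T_wd_w-d_wT_w)J.
\]
The operators $\sqrt\eps\,d_wJ$, $\sqrt\eps\,d_w^*J$ and $\eps\,d_w^*Jd_w$ are uniformly bounded and tend strongly to zero as $\eps\to0$. The assertion follows from \eqref{vir} by monotone convergence.\eop

For finitely supported $f$ on $V$, put $D(f)=\sum_vf_vD_v$. The form $D(f)\eta$ is well defined, and is square-integrable wherever the number of particles over the support of $f$ is bounded. Define operators $\bf I$ and $\bf F$ on $\ell^2(V)$ by
\[
{\bf I}g=a(g)\eta,\qquad{\bf F}1_w=\sum_v\big(T^2_{vw}+c_v^*T^3_{vw}\big)^*\eta.
\]
By Lemma~\ref{comm}, their Hilbert--Schmidt norms satisfy
\begin{equation}\label{HS}
\|{\bf I}\|_2^2\le n\|\eta\|^2,\qquad\|{\bf I}B\|_2^2\le\NN,\qquad\|{\bf F}\|_2^2\le C\NN.
\end{equation}

\begin{lemma}\label{soft}
The map $g\mapsto D(B^2g)\eta$ extends to a bounded operator $\bf Z$ on $\ell^2(V)$, and ${\bf Z}^*{\bf Z}=-B^2{\bf F}^*{\bf I}B$.
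\end{lemma}

\pf Let $f,g$ be finitely supported. We have $\{d,a(Bg)\}=D(B^2g)$. Hence
\[
\{d,D(f)^*a(Bg)\}=D(f)^*D(B^2g)+\sum_{v,w}f_w\big(T^2_{vw}+c_v^*T^3_{vw}\big)a(Bg).
\]
Let $\Lambda$ be a finite set containing the supports of $f$ and $B^2g$, and put $\vartheta_j=\vartheta(|\gamma\cap Y_\Lambda|/j)$. Apply \eqref{vir} to $Q=\vartheta_jD(f)^*a(Bg)\vartheta_j$. The operators $\vartheta_jD(f)^*$ and $D(f)^*\vartheta_j$ have norm $O(j^{1/2})$. The commutators $[D_v,\vartheta_j]$ and $[d,\vartheta_j]$ have norm $O(j^{-1/2})$, and involve only configurations with at least $j-1$ particles in $Y_\Lambda$. So the terms containing these commutators tend to zero, and
\[
\lim_{j\to\infty}\la\vartheta_jD(f)\eta,\vartheta_jD(B^2g)\eta\ra=-\la{\bf F}f,{\bf I}Bg\ra.
\]
Taking $f=B^2g$ and using Fatou's lemma, we see that $D(B^2g)\eta$ is square-integrable. Taking $f=B^2g'$ then gives the identity.\eop

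Put ${\cal E}:=-\tr({\bf F}^*{\bf I}B)=-\sum_w\la{\bf F}1_w,c_w\eta\ra$. Summation of Lemma~\ref{hard} over $w$ gives
\begin{equation}\label{sum}
\sum_v\|\Delta_v^{1/2}\eta\|^2+{\cal E}+\sum_{v,w}\la\eta,\RR^B_{vw}\eta\ra=0,
\end{equation}
where the series converge absolutely.

For $0<b<1$ let $E_b$ be the spectral projection $\{B>b\}$, and let ${\bf Z}_b={\bf Z}B^{-2}E_b$. By Lemma~\ref{soft}, ${\bf Z}_b^*{\bf Z}_b=-E_b{\bf F}^*{\bf I}B^{-1}E_b$. In particular, $\|{\bf Z}_bB\|_2^2=-\tr({\bf F}^*{\bf I}BE_b)$ increases to $\cal E$ as $b\downarrow0$. With \eqref{HS} we obtain
\begin{equation}\label{half}
\|{\bf Z}_bB\|_2^2\le{\cal E}\le C\NN,\qquad
\|{\bf Z}_bB^{1/2}\|_2^2=-\tr({\bf F}^*{\bf I}E_b)\le C\NN^{1/2}\|\eta\|.
\end{equation}
The second estimate is the bound on long waves. It gains half a power of $B$ over the energy $\cal E$.

For $u\in\cal S$ we have
\[
\|D(f)^*u\|^2=\|D(f)u\|^2+\sum_{v,w}f_vf_w\la u,T^3_{vw}u\ra\le C_u\|f\|^2,
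\]
since $D_vu=0$ for all but finitely many $v$. So $D(f)^*u$ extends continuously to $f\in\ell^2(V)$, and
\begin{equation}\label{weak}
\la u,{\bf Z}_b1_v\ra=\la D(E_b1_v)^*u,\eta\ra\to\la D_v^*u,\eta\ra\qquad\text{as }b\downarrow0.
\end{equation}

\subsection{The nonamenable case}

If $G$ is nonamenable, then $\|P\|<1$ by Kesten's theorem \cite[Sections 10 and 12]{Wo}. So $B_1$ is invertible, and $\CC_{B_1}$ is isomorphic to $\CC_{\bf1}$. Let $\eta$ be harmonic in $\CC_{\bf1}$. By Lemma~\ref{soft}, ${\cal E}=\sum_v\|D_v\eta\|^2$. Apply Corollary~\ref{local} to $\eta$ and let $\Lambda\uparrow V$. The left-hand side tends to $c\|\eta\|^2$, and the right-hand side tends to zero by \eqref{sum}. Hence $\eta=0$. By Lemma~\ref{retr}, this proves Theorem~\ref{van} for nonamenable $G$.

\subsection{The amenable case}

Let $G$ be amenable. Since $G$ is not virtually cyclic, it has at least quadratic growth \cite{WD}. By Varopoulos' theorem for quasi-transitive graphs \cite[Sections 4 and 14]{Wo},
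\begin{equation}\label{ret}
\la1_v,P^t1_v\ra\le C/t,\qquad v\in V,\ t\ge1.
\end{equation}

\begin{proposition}\label{decay}
For all sufficiently large $t$, every harmonic element $\eta$ of degree $n$ of $\CC_{B_t}$ satisfies $\NN^{1/2}\le Ce^{-\sqrt t}\|\eta\|$.
\end{proposition}

\pf {\it Step\/} 1: {\it spectral estimates}. Write $B=B_t$. By \eqref{ret}, the spectral measure of ${\bf1}-P$ at $1_v$ gives mass at most $Cs$ to $[0,s]$. Since $B^2\ge{\bf1}-e^{-t({\bf1}-P)}$, the spectral measure of $B$ at $1_v$ gives mass at most $Cs^2/t$ to $[0,s]$ for $s\le1/2$. Also $({\bf1}-B)^2\le P^t$. Put $\delta=e^{-\sqrt t}$ and
\[
g_v=({\bf1}-B)B^{-1}E_\delta1_v,\qquad g_v'=({\bf1}-B)B^{-1/2}({\bf1}-E_\delta)1_v.
\]
Integration against the spectral measure gives
\begin{equation}\label{g}
\|g_v\|^2\le\frac Ct\Big(1+\log\frac1\delta\Big)\le\frac C{\sqrt t},\qquad\|g_v'\|^2\le C\delta.
\end{equation}
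Moreover,
\begin{equation}\label{dec}
{\bf Z}_b1_v={\bf Z}_bB1_v+{\bf Z}_bBg_v+{\bf Z}_bB^{1/2}g_v'.
\end{equation}
By \eqref{half}, this is bounded as $b\downarrow0$. By \eqref{weak}, $D_v\eta$ is therefore square-integrable, and is the weak limit of ${\bf Z}_b1_v$.

{\it Step\/} 2: {\it dilation}. The map $g\mapsto(Bg,P^{t/2}g)$ is an isometry of $\ell^2(V)$ into $\ell^2(V)\oplus\ell^2(V)$. Its exterior powers give an isometry
\[
U\colon\wedge\ell^2(V)\to\wedge\ell^2(V)\otimes\wedge\ell^2(V).
\]
We treat the second factor as the auxiliary space of Corollary~\ref{local}, and put $\tilde\eta=U\eta$. The operator $U$ commutes with all operators acting on $L^2_{\hat\mu}\Omega$, and $a(1_v)U=Uc_v$. Hence
\[
\la\tilde\eta,\RR_{vw}\tilde\eta\ra=\la\eta,\RR_{vw}^B\eta\ra,\qquad\sum_v\|n_v^{1/2}\tilde\eta\|^2=\NN.
\]

{\it Step\/} 3: {\it localization}. Let $V_0$ be a set of representatives of the orbits in $V$. Let $S\subset G$ be a finite F{\o}lner set, and put $\Lambda_g=gSV_0$ for $g\in G$. Each vertex lies in exactly $|S|$ of the sets $\Lambda_g$. Given $\eps>0$, we can choose $S$ so that any two adjacent vertices lie together in at least $(1-\eps)|S|$ of them. Let $\Pi^v$ be the projection $\Pi_\Lambda$ for the union $\Lambda$ of the sets $\Lambda_g$ containing $v$.

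Apply Corollary~\ref{local} to $\tilde\eta$ and $\Lambda_g$, sum over $g$, and divide by $|S|$. In degrees $\le n$ we have $\Pi_\Lambda\ge n^{-1}\sum_{v\in\Lambda}n_v$. Using \eqref{Rb} and then \eqref{sum}, we get
\begin{align*}
\frac cn\,\NN&\le\sum_v\big(\|\Delta_v^{1/2}\eta\|^2+\|\Pi^vD_v\tilde\eta\|^2\big)+\sum_{v,w}\la\eta,\RR^B_{vw}\eta\ra+C\eps\NN\\
&=\sum_v\|\Pi^vD_v\tilde\eta\|^2-{\cal E}+C\eps\NN.
\end{align*}
We now fix $\eps$ with $C\eps\le c/(2n)$, and then $S$. Neither depends on $t$. Thus
\begin{equation}\label{key}
\frac c{2n}\,\NN\le\sum_v\|\Pi^vD_v\tilde\eta\|^2-{\cal E}.
\end{equation}

{\it Step\/} 4: {\it long waves are locally small}. For a Hilbert--Schmidt operator $\bf T$ with values in degrees $\le n$, and any vectors $f_v\in\ell^2(V)$,
\begin{equation}\label{count}
\sum_v\|\Pi^v{\bf T}f_v\|^2\le C\|{\bf T}\|_2^2\,\sup_v\|f_v\|^2.
\end{equation}
To see this, decompose the target space orthogonally according to the set $O$ of vertices $w$ with $n_w\ge1$, and let ${\bf T}_O$ be the components of $\bf T$. Since $|O|\le n$, only boundedly many $\Pi^v$ are nonzero on the component $O$. Finally, $\sum_O\|{\bf T}_O\|^2\le\|{\bf T}\|_2^2$.

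Apply $\Pi^vU$ to \eqref{dec}. Estimate the first term by \eqref{half}, and the other two by \eqref{count}, \eqref{half} and \eqref{g}. Passing to the weak limit, we obtain
\[
\Big(\sum_v\|\Pi^vD_v\tilde\eta\|^2\Big)^{1/2}\le{\cal E}^{1/2}+\varrho,\qquad
\varrho^2:=C\big(t^{-1/2}\NN+\delta\,\NN^{1/2}\|\eta\|\big).
\]
The coefficient of ${\cal E}^{1/2}$ is exactly $1$, so $\cal E$ cancels in \eqref{key}. We are left with
\[
\frac c{2n}\,\NN\le2\varrho\,{\cal E}^{1/2}+\varrho^2.
\]
Since ${\cal E}\le C\NN$, this implies $\NN\le C\varrho^2$. For large $t$ the term $Ct^{-1/2}\NN$ is absorbed on the left, and $\NN^{1/2}\le C\delta\|\eta\|$ follows.\eop

\noindent{\it End of the proof of Theorem\/} \ref{van}. By Lemma~\ref{retr}, it is enough to show that a harmonic element $\eta_1$ of degree $n$ of $\CC_{B_1}$ is zero.

Let $\Theta_t$ act on $\wedge\ell^2(V)$ by the exterior powers of
\[
B_tB_1^{-1}=({\bf1}+P+\dots+P^{t-1})^{1/2}.
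\]
This is a self-adjoint isomorphism of $\CC_{B_1}$ onto $\CC_{B_t}$, and ${\bf1}\le\Theta_t\le t^{n/2}$ in degree $n$. Let $\eta_t$ be the harmonic projection of $\Theta_t\eta_1$ in $\CC_{B_t}$. Then $\|\eta_t\|\le t^{n/2}\|\eta_1\|$. The difference $\Theta_t^{-1}\eta_t-\eta_1$ is a limit of exact elements of $\CC_{B_1}$, so
\[
\|\eta_1\|^2=\la\Theta_t^{-1}\eta_1,\eta_t\ra.
\]

Let ${\cal L}_t\subset\ell^2(V)$ be the spectral subspace $\{{\bf1}-P\le1/t\}$, and let ${\cal P}_t$ be the orthogonal projection onto $L^2(\hat\mu)\otimes\wedge^n{\cal L}_t$. It commutes with $\Theta_t$. On ${\cal L}_t$ we have $B_t^2B_1^{-2}\ge t/2$, so that $\|\Theta_t^{-1}{\cal P}_t\|\le(2/t)^{n/2}$. On ${\cal L}_t^\perp$ we have $B_t^2\ge1/2$, so that $\|({\bf1}-{\cal P}_t)\eta_t\|^2$ is at most twice the quantity $\NN$ of $\eta_t$. Proposition~\ref{decay} now gives
\[
\|\eta_1\|^2\le2^{n/2}\|{\cal P}_t\eta_1\|\,\|\eta_1\|+Ct^{n/2}e^{-\sqrt t}\|\eta_1\|^2.
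\]
Since ${\bf1}-P$ is injective and $n\ge1$, ${\cal P}_t\to0$ strongly as $t\to\infty$. Hence $\eta_1=0$.\eop

\end{document}
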